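# An elementary proof that a product of surfaces has covers of bounded rank and large systole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujiwara proved that the product of two closed hyperbolic surfaces of genus two has finite covers of arbitrarily large systole whose fundamental groups have at most 15 generators. We give a short, self-contained proof in which we write down 11 generators. It uses only reduced words and $2\times2$ matrices.

## 1. Introduction

Let $S$ be a closed oriented hyperbolic surface of genus two, with fundamental group
$$A=\langle a,b,a',b'\mid [a,b]=[a',b']\rangle,\qquad [a,b]=aba^{-1}b^{-1}.$$
The group $A\times A$ acts on $X=\mathbb H^2\times\mathbb H^2$, equipped with the product metric, and the quotient is $S\times S$. For $H\le A\times A$ put
$$\operatorname{disp}_X(H)=\inf\{d_X(\xi,g\xi):\xi\in X,\ 1\ne g\in H\}.$$

**Theorem.** *For every $R>0$ there is a finite-index subgroup $H\le A\times A$, generated by $11$ elements, with $\operatorname{disp}_X(H)>R$. The connected finite cover $H\backslash X$ of $S\times S$ is a closed oriented aspherical four-manifold, and $\operatorname{cd}_K H=4$ for every field $K$.*

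### Previous work

With 15 in place of 11, this is the main theorem of Fujiwara [F, Theorem 1.3]. It disproves a conjecture of Avramidi and Delzant (see [F, Conjecture 1.2]). The bound 11 can also be deduced from the more involved argument in the appendix of [F]. I know of no other proof.

Fujiwara takes $H$ to be the fibre product of two epimorphisms $A\to\mathrm{PSL}_2(\mathbb F_p)$ whose traces differ on short elements. He first passes to a free group by a theorem of Baumslag [B], and then chooses the two maps at random. The rest of his proof has three parts.

1. The traces are separated using Schottky groups, a dense chart of $\mathrm{SL}_2^4$, and a count of the zeros of a twelve-variable polynomial over $\mathbb F_p$.
2. Surjectivity comes from the random generation theorem of Kantor and Lubotzky [KL].
3. The rank is bounded using Sunday's three-relator presentation of $\mathrm{PSL}_2(\mathbb F_p)$ [S], Tietze transformations, and a lemma of Minasyan on subdirect products.

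### What is new

The contribution of this note is the proof. We keep Fujiwara's plan of passing to a free group and comparing traces modulo $p$, but we replace all three parts above by one observation. *Choose a basis $x,y$ of the free group that is longer than all the words to be separated.* Then each of those words has nonconstant trace under
$$x\mapsto\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad y\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
This has three consequences.

1. The traces are separated by size: take one large value of $t$ and one much larger value.
2. No generation theorem is needed, because the images of $x$ and $y$ are elementary matrices.
3. The generators of $H$ can be written down from five evident matrix identities. We need only that these identities define a *finite* group, which takes a few lines to prove.

Baumslag's lemma is the only input shared with [F]. Its short proof is included in the appendix, so no result from the references is assumed.

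The other tools are classical. Reading off the top coefficient of a word in two parabolic matrices is a standard way to show that they generate a free group. Lemma 3 is the usual Bruhat decomposition argument; for presentations of this type see [T] and [CM, §7.5]. Generating a fibre product by "diagonal" elements and relators goes back to Mihailova [M].

## 2. Three lemmas

Let $F$ be the free group on $a,b$.

**Lemma 1** (Baumslag; proved in the appendix). *For every finite set $E\subset A\setminus\{1\}$ there is a homomorphism $r:A\to F$ with $r(a)=a$, $r(b)=b$ and $1\notin r(E)$.*

In particular we may identify $F$ with $\langle a,b\rangle\le A$, and then $r$ is a retraction.

**Lemma 2.** *For every finite set $E\subset A\setminus\{1\}$ there are generators $x,y,e,f$ of $A$ and a homomorphism $\rho:A\to\mathrm{SL}_2(\mathbb Z[t])$ with*
$$\rho(x)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad \rho(y)=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad \rho(e)=\rho(f)=I,$$
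*such that the polynomial $T_\gamma(t)=\operatorname{tr}\rho(\gamma)$ is nonconstant for every $\gamma\in E$.*

*Proof.* Take $r$ from Lemma 1, and let $m$ bound the lengths of the words in $r(E)$. Put
$$x=ab^m,\qquad y=xb=ab^{m+1},\qquad e=a'\,r(a')^{-1},\qquad f=b'\,r(b')^{-1}.$$
Then $x,y$ is a basis of $F$, the four elements generate $A$, and $r(e)=r(f)=1$. Define $\rho$ on $F$ by the displayed matrices, and extend it to $A$ by $\rho(\gamma)=\rho(r(\gamma))$.

Let $\gamma\in E$. Every nontrivial power of $x$ or $y$ is a cyclically reduced word in $a,b$ of length greater than $m$, so it is not conjugate to $r(\gamma)$. Also $r(\gamma)\neq1$. Hence $r(\gamma)$ is conjugate to a word
$$x^{i_1}y^{j_1}\cdots x^{i_n}y^{j_n}$$
with $n\ge1$ and all exponents nonzero. Since
$$\rho(x^iy^j)=t\begin{pmatrix}-ij&i\\0&0\end{pmatrix}+\begin{pmatrix}1&0\\-j&1\end{pmatrix},$$
the coefficient of $t^n$ in $T_\gamma$ is $(-i_1j_1)\cdots(-i_nj_n)\ne0$. ∎

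Next, let $p\equiv3\pmod4$ be a prime, and let the integer $\lambda$ be a primitive root modulo $p$. Consider the following relations on $u,v,h$, in which $w$ stands for $uvu$:
$$u^p=1,\qquad uvu=vuv,\qquad huh^{-1}=u^{\lambda^2},\qquad whw^{-1}=h^{-1},\qquad w^2=h^{(p-1)/2}.\tag{1}$$
They hold in $\mathrm{SL}_2(\mathbb F_p)$ when $u,v,h$ are
$$U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad D=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},$$
as one sees from $UVU=VUV=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $D^{(p-1)/2}=-I$.

**Lemma 3.** *Any group $G$ generated by elements $u,v,h$ satisfying* (1) *is finite.*

*Proof.* Conjugation by $w$ both fixes and inverts $w^2=h^{(p-1)/2}$, so $h^{p-1}=1$. Thus $P=\langle u\rangle\langle h\rangle$ is a finite subgroup containing $w^2$. The finite set
$$Y=P\cup PwP$$
satisfies $PYP=Y$. It contains $u$, $h$, $v=u^{-1}wu^{-1}$ and $v^{-1}=uw(w^{-2}u)$.

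Since $-1$ is not a square modulo $p$, every nonzero residue has the form $\pm\lambda^{2l}$. So every nontrivial power of $u$ has the form $h^lu^{\pm1}h^{-l}$. The second relation gives $wuw^{-1}=v$. Conjugating by $w$, we find that every nontrivial power of $v$ has the form $h^{-l}v^{\pm1}h^{l}$. Hence $\langle v\rangle\subset Y$, and
$$w(u^ih^j)w=v^ih^{-j}w^2\in Y\qquad\text{for all }i,j.$$
Thus $wPw\subset Y$, so the finite set $Y$ is closed under multiplication. It is therefore a subgroup containing $u,v,h$, and $G=Y$. ∎

## 3. Proof of the theorem

Since $A$ acts properly and cocompactly on $\mathbb H^2$, the nontrivial elements that move some point by at most $R+1$ form finitely many conjugacy classes. Let $E$ be a set of representatives, and apply Lemma 2.

**Two homomorphisms.** Nonconstant polynomials tend to infinity in absolute value. So we can choose a positive integer $s$, and then a positive integer $k$, such that
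$$2<|T_\gamma(s)|<|T_\delta(ks)|\qquad\text{for all }\gamma,\delta\in E.$$
The identity has trace $T_1=2$, so the finitely many integers
$$T_\gamma(s)-T_\delta(ks),\qquad \gamma,\delta\in E\cup\{1\},\quad(\gamma,\delta)\ne(1,1),\tag{2}$$
are all nonzero. Choose a prime $p\equiv 3\pmod 4$ that divides neither $ks$ nor any of them. Let
$$\alpha,\beta:A\to\mathrm{SL}_2(\mathbb F_p)$$
be obtained from $\rho$ by putting $t=s$ and $t=ks$, respectively, and reducing modulo $p$.

**The eleven generators.** Let $\lambda$ be a primitive root modulo $p$, and let the integers $\bar s,\bar\lambda$ be inverses of $s,\lambda$ modulo $p$. Define elements of $A$ by
$$u=x^{\bar s},\qquad v=y,\qquad w=uvu,\qquad h=u^\lambda v^{\bar\lambda}u^\lambda w^{-1}.$$
Then $\alpha$ sends $u,v,h$ to $U,V,D$. The last four relations in (1), each written as its left side times the inverse of its right side, therefore give elements $c_1,c_2,c_3,c_4\in\ker\alpha$. Let $H\le A\times A$ be generated by
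$$(x^k,x),\quad(y,y),\quad(e,1),\quad(f,1),\quad(1,e),\quad(1,f),$$
$$(x^p,1),\quad(c_1,1),\quad(c_2,1),\quad(c_3,1),\quad(c_4,1).$$

**The displacement is large.** The equation $\alpha(\gamma)=\beta(\delta)$ holds for each generator $(\gamma,\delta)$ of $H$, and hence for every element of $H$. So
$$T_\gamma(s)\equiv T_\delta(ks)\pmod p\qquad\text{for all }(\gamma,\delta)\in H.$$
Suppose that a nontrivial $(\gamma,\delta)\in H$ moves a point of $X$ by at most $R+1$. Then $\gamma$ and $\delta$ each move a point of $\mathbb H^2$ by at most $R+1$. They are therefore conjugate to elements of $E\cup\{1\}$, not both trivial. Traces are invariant under conjugation, so $p$ divides one of the integers (2), a contradiction. Thus $\operatorname{disp}_X(H)\ge R+1>R$.

**The index is finite.** The group $H$ projects onto the second factor. It also projects onto the first, because $k$ and $p$ are coprime. Consequently
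$$N=\{\gamma\in A:(\gamma,1)\in H\}$$
is normal in $A$. In $A/N$ we have $e=f=x^p=1$, and so $u^p=1$ and $x=u^s$. Hence $A/N$ is generated by the images of $u,v,h$. These satisfy (1), because each $c_i$ lies in $N$. By Lemma 3, $A/N$ is finite. Since $H$ projects onto the second factor, $A\times A=(A\times1)H$, and therefore
$$[A\times A:H]=[A:N]<\infty.$$

**The cover.** The manifold $M=H\backslash X$ is a connected finite cover of $S\times S$ with contractible universal cover $X$. So it is a closed oriented aspherical four-manifold with fundamental group $H$. For any field $K$, this gives $\operatorname{cd}_KH\le4$. Equality holds because $H^4(M;K)\cong K\neq0$. ∎

## 4. More factors

The same argument gives, for each $q\ge2$, a finite-index subgroup of $A^q$ with $7q-3$ generators and displacement greater than $R$ on $(\mathbb H^2)^q$. This recovers [F, Theorem 5.1], where the stated bound is $11q-7$.

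Choose positive integers $s_1\mid s_2\mid\dots\mid s_q$ with
$$2<|T_\gamma(s_i)|<|T_\delta(s_{i+1})|\qquad(\gamma,\delta\in E,\ 1\le i<q).$$
Choose a prime $p\equiv3\pmod 4$ dividing neither $s_q$ nor any of the nonzero integers $T_\gamma(s_i)-T_\delta(s_j)$, where $i\ne j$ and $(\gamma,\delta)$ is as in (2). Let $H$ be generated by:

- the two elements $(x^{s_q/s_1},\dots,x^{s_q/s_q})$ and $(y,\dots,y)$;
- the elements $e,f$ in each of the $q$ factors;
- for each $i<q$, the elements $x^p,c_1,\dots,c_4$ in the $i$-th factor, formed with $s=s_i$.

As before, $H$ projects onto every factor and meets each of the first $q-1$ factors in a subgroup of finite index. So $H$ has finite index. For $(\gamma_1,\dots,\gamma_q)\in H$, the integers $T_{\gamma_i}(s_i)$ are all congruent modulo $p$. Comparing a nontrivial coordinate with any other coordinate shows that no nontrivial element moves a point by at most $R+1$.

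## Appendix: proof of Lemma 1

This is Baumslag's twisting argument. Put $z=aba^{-1}b^{-1}\in F$.

**Claim.** *Let $g\in F\setminus\langle z\rangle$ and $\zeta=z^{\pm1}$. For all large $n$, the reduced form of $\zeta^{-n}g\zeta^n$ begins with $\zeta^{-1}$ and ends with $\zeta$.*

Fix $m$ greater than the length of $g$, and let $g_0$ be the reduced form of $g\zeta^m$. The infinite word $g_0\zeta\zeta\cdots$ is reduced. It differs from $\zeta\zeta\cdots$: the four letters of $\zeta$ are distinct, so equality would force $g_0$, and hence $g$, to be a power of $z$. The cancellation in $\zeta^{-n}\cdot g_0\zeta^{n-m}$ stops at the first place where these two infinite words differ. It is therefore bounded independently of $n$, which proves the claim.

For a word $g$ in $a,b$, write $g'$ for the same word in $a',b'$. The defining relation of $A$ is $z=z'$, so
$$r_n(g)=g,\qquad r_n(g')=z^{2n}gz^{-2n}$$
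defines a homomorphism $r_n:A\to F$. Since $E$ is finite, it suffices to show that each $\gamma\neq1$ in $A$ has $r_n(\gamma)\ne1$ for all large $n$.

Among all expressions of conjugates of $\gamma$ as products of factors of the two types $g$ and $g'$, take one with the fewest factors. If there is just one factor, then $r_n(\gamma)$ is conjugate to $g\ne1$. Otherwise, by minimality, the types alternate cyclically, and no factor is a power of $z=z'$, since such a factor could be absorbed into a neighbour. So $\gamma$ is conjugate to $g_1g_2'\cdots g_{2l-1}g_{2l}'$ with all $g_i\in F\setminus\langle z\rangle$. Then $r_n(\gamma)$ is conjugate to
$$(z^{-n}g_1z^n)(z^ng_2z^{-n})\cdots(z^{-n}g_{2l-1}z^n)(z^ng_{2l}z^{-n}).$$
For large $n$, reduce each bracket. By the claim, at every junction $z$ meets $z$ or $z^{-1}$ meets $z^{-1}$. Nothing further cancels, so $r_n(\gamma)\ne1$. ∎
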